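\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hH}{\widehat{\mathbb H}}
\newcommand{\hCC}{\widehat{CC}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Periodic cyclic homology of crossed products:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Puschnigg's theorem, which computes the periodic
cyclic homology of $A\rtimes G$ as group hyperhomology with coefficients in
cyclic complexes of crossed products by cyclic subgroups. The essential
homotopy is found by differentiating the identity $\partial_\theta^2=1-\theta$
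for the cyclic differential twisted by an endomorphism $\theta$. The proof
needs no Eilenberg--Zilber theorem, no homotopy invariance theorem, and no unit
in $A$.
\end{abstract}

\section{Introduction}

Let a group $G$ act on an algebra $A$ over a field $k$ of characteristic zero.
It has been known since Burghelea \cite{Bu}, Feigin and Tsygan \cite{FT} and
Nistor \cite{Ni} that the cyclic complex of $A\rtimes G$ splits according to
the conjugacy classes $[v]$ of $G$, and that each summand is governed by the
centralizer $Z_v$ and its quotient $N_v$ by $U=v^\ZZ$. Puschnigg \cite{Pu} put
the answer for the periodic theory in closed form. He attaches to a set $X$ a
square-zero extension $A\la X$ of $A$ and shows that
\begin{equation}\label{general}
HP_*(A\rtimes G)_{[v]}\simeq
\hH_*\bigl(N_v,\hCC(A\la{Z_v}\rtimes U:kU)_{\{v\}}\bigr)
\end{equation}
for every $v$. When $v$ has finite order, the extension can be removed:
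\begin{equation}\label{finite}
HP_*(A\rtimes G)_{[v]}\simeq
\hH_*\bigl(N_v,\hCC(A\rtimes U:kU)_{\{v\}}\bigr).
\end{equation}
The nontrivial torsion elements together contribute
\begin{equation}\label{elliptic}
HP_*(A\rtimes G)_{\mathrm{ell}}\simeq
\hH_*\Bigl(G,\mathop{\widehat{\bigoplus}}_{1<|v|<\infty}
\hCC(A\rtimes v^\ZZ:kv^\ZZ)_{\{v\}}\Bigr).
\end{equation}
We prove these formulas starting from the definitions.

The main difficulty is to remove the extension. The complexes are
$\ZZ/2$-graded, so an equivariant quasi-isomorphism need not induce an
isomorphism in hyperhomology, and it is not enough to quote Goodwillie's
theorem on nilpotent extensions. In \cite[Lemma 3.6]{Pu} one takes the
non-equivariant chain homotopy supplied by homotopy invariance, corrects it on
a mapping cone with the help of the unit of $A$ until it raises degrees, and
then makes it equivariant. The other approaches known to us also reach the
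non-periodic theory, but need more preparation. Those of Getzler and Jones
\cite{GJ} and Ponge \cite{Po} rest on an Eilenberg--Zilber theorem for
paracyclic modules, and that of Crainic \cite{Cr} on the homology of groupoids
with coefficients in cyclic sheaves.

We use a single fact about cyclic complexes: the differential twisted by an
endomorphism $\theta$ satisfies
\begin{equation}\label{square}
\partial_\theta^2=1-\theta .
\end{equation}
On a split square-zero extension one may compose $\theta$ with multiplication
by a scalar $\lambda$ on the ideal. The derivative of \eqref{square} at
$\lambda=1$ then contracts the span of the tensors that involve the ideal. This
contraction is automatically equivariant. It need not raise degrees, because
for a non-split extension the error terms contain more and more factors from
the ideal, and therefore tend to zero. The argument works for elements of any
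order, so it also yields the exact triangle of \cite{Pu} for the inhomogeneous
part. It does not need the unit assumed in \cite[\S3]{Pu}.

The ingredients have the following origins. The algebra $A\la G$ and its role
as an intermediary are Puschnigg's. Lemmas \ref{relative}, \ref{trace} and
\ref{free} are versions of his Lemma 3.2, Proposition 3.3 and Lemma 3.5, and
the series in Lemma \ref{series} is used by him too. The substitution in Lemma
\ref{trace} goes back to \cite{Bu,Ni}. Identity \eqref{square}, and the device
of cancelling its right hand side against a second factor, are standard in the
paracyclic theory \cite{GJ,Vo,Po}. Passing to the associated graded algebra is
Goodwillie's method \cite{Go}, and Lemma \ref{derivative} is a twisted case of
the Cartan homotopy formula \cite{Ri,Go}. We obtain it by a trick familiar from
matrix factorizations (see for instance \cite{Dy}). What we contribute is the
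observation that this combination proves the whole theorem.

\section{Preliminaries}

Algebras are associative $k$-algebras, not necessarily unital. An operator on a
graded space $K=\bigoplus_{n\ge0}K_n$ has \emph{degree $\pm1$} if it maps $K_n$
into $K_{n-1}\oplus K_{n+1}$ for all $n$. For two such operators we write
$[f,g]=fg+gf$.

\subsection{Twisted cyclic complexes}

Let $\theta$ be an endomorphism of an algebra $D$. On
$C_nD=D^{\otimes(n+1)}$ put
\begin{align*}
t(a_0\otimes\dots\otimes a_n)
 &=(-1)^n\,\theta(a_n)\otimes a_0\otimes\dots\otimes a_{n-1},\\
e_i(a_0\otimes\dots\otimes a_n)
 &=(-1)^i\,a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_n
 \qquad(0\le i<n),
\end{align*}
and
\[
e_n=e_0t,\qquad b'=\sum_{i<n}e_i,\qquad b=b'+e_n,\qquad
\nu=1+t+\dots+t^n,
\]
with $b=b'=0$ on $C_0D$. On the graded space $\Omega D$ with
$\Omega^nD=C_nD\oplus C_{n-1}D$, where $C_{-1}D=0$, define an operator of
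degree $\pm1$ by
\[
\partial_\theta=\begin{pmatrix}b&1-t\\ \nu&-b'\end{pmatrix}.
\]
For $\theta=1$ this is the cyclic complex $CC(D)$ of differential forms with
its differential $b+B$. The two summands correspond to the forms
$a_0da_1\dots da_n$ and $da_1\dots da_n$.

\begin{lemma}\label{curvature}
One has $\partial_\theta^2=1-\theta$, where $\theta$ acts on every tensor
factor.
\end{lemma}

\begin{proof}
We recall the usual verification. The operator $b'$ is the bar differential,
and $b$ is the Hochschild differential of the bimodule $D$ with left action
twisted by $\theta$. Hence $b^2=b'^2=0$. Next,
$(1-t)\nu=\nu(1-t)=1-t^{n+1}=1-\theta$. The relations $e_0t=e_n$ and
$e_it=te_{i-1}$ for $1\le i\le n$ give $b(1-t)=(1-t)b'$. They also show that
$e_it^j$ equals $t^je_{i-j}$ for $j\le i$ and $t^{j-1}e_{n+1+i-j}$ for
$i<j\le n$. Summation over $0\le i<n$ and $0\le j\le n$ gives $b'\nu=\nu b$.
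\end{proof}

Suppose that $D=E\oplus J$, where $E$ is a subalgebra and $J$ is an ideal with
$J^2=0$. Let $\Omega_wD$ be spanned by the tensors with exactly $w$ factors in
$J$ and all others in $E$.

\begin{lemma}\label{derivative}
Let a group $Z$ act on the algebra $D$, preserving $E$ and $J$, and let
$\theta\in Z$ be central. For each $w\ge1$ there is a $Z$-equivariant operator
$h_w$ of degree $\pm1$ on $\Omega_wD$ with $[\partial_\theta,h_w]=1$.
\end{lemma}

\begin{proof}
For $\lambda\in k$ let $\theta_\lambda$ be $\theta$ on $E$ and $\lambda\theta$
on $J$. This is an algebra endomorphism commuting with $Z$. So
$\partial_{\theta_\lambda}$ is an equivariant operator on $\Omega_wD$. It is a
polynomial in $\lambda$ of degree at most $w$, and
\[
\partial_{\theta_\lambda}^2=1-\lambda^w\theta
\]
by Lemma \ref{curvature}. Its derivative $\dot\partial$ at $\lambda=1$
therefore satisfies $[\partial_\theta,\dot\partial]=-w\theta$. Take
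$h_w=-\frac1w\,\theta^{-1}\dot\partial$.
\end{proof}

\subsection{Completions}

By a \emph{complex} we mean a graded space $K=\bigoplus_{n\ge0}K_n$ with an
operator $\delta$ of degree $\pm1$ and square zero. Its completion
$\widehat K=\prod_nK_n$ is graded by parity and topologized by the subspaces
$\prod_{n\ge m}K_n$. For cyclic complexes this is the topology of the Hodge
filtration. Thus $HP_*(D)$ is the homology of $\hCC(D)$, and $HP^*(D)$ is the
cohomology of its continuous dual.

\begin{definition}
A surjective, degree preserving chain map is a \textbf{reduction} if its kernel
$K$ has an operator $h$ of degree $\pm1$ such that $\varphi=1-[\delta,h]$
satisfies $\varphi^m(K)\subset K_{\ge m}$ for all $m$.
\end{definition}

Any direct sum of reductions is evidently a reduction.

\begin{lemma}\label{series}
The completion of a reduction $f$ is a continuous chain homotopy equivalence.
\end{lemma}

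\begin{proof}
The series $H=\sum_{m\ge0}h\varphi^m$ converges uniformly on $\widehat K$, so
$H$ is continuous. As $\varphi$ commutes with $\delta$, we get
$[\delta,H]=(1-\varphi)\sum\varphi^m=1$. If $j_0$ is a degree preserving linear
section of $f$, then $j=j_0-H(\delta j_0-j_0\delta)$ is a continuous chain map
with $fj=1$ and $1-jf=[\delta,H(1-jf)]$.
\end{proof}

\subsection{Auxiliary algebras}

For an algebra $A$ and a set $X$, let $A\la X=\bigoplus_{x\in X}A\la x$ be the
sum of copies of $A$ with the product
\[
a\la x\cdot a'\la y=aa'\la y .
\]
A one-point set gives back $A$. A surjection $X\to Y$ induces a surjective
homomorphism $A\la X\to A\la Y$. Its kernel is spanned by differences
$a\la x-a\la{x'}$ and so has square zero. A group acting on $A$ and $X$ acts
diagonally on $A\la X$. Groups act on themselves by left translation.

\section{Cyclic complexes of crossed products}

Fix a $G$-algebra $A$ and an element $v\in G$. Write $U=v^\ZZ$, $Z=Z_v$ and
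$N=N_v=Z/U$. In crossed products we use the convention $ga=g(a)g$. For any
$Z$-algebra $D$ we equip $\Omega D$ with the $Z$-equivariant operator
$\partial=\partial_{v^{-1}}$.

\subsection{The homogeneous decomposition}

The complex $CC(A\rtimes G)$ is the direct sum of the subcomplexes
$CC(A\rtimes G)_{[v]}$, spanned by the tensors
$a_0g_0\otimes\dots\otimes a_ng_n$ with $g_0\cdots g_n\in[v]$. The homology of
the completed summand is $HP_*(A\rtimes G)_{[v]}$. Completing the sum over all
classes with $1<|v|<\infty$ defines $HP_*(A\rtimes G)_{\mathrm{ell}}$ in the
same way.

The relative complex $CC(D\rtimes U:kU)$ is the quotient of $CC(D\rtimes U)$
obtained by forming the tensor powers over $kU$ and dividing them by
commutators with $kU$. It inherits the decomposition by the classes of $U$.

\begin{lemma}\label{relative}
For a $Z$-algebra $D$, the map
$a_0\otimes\dots\otimes a_n\mapsto va_0\otimes a_1\otimes\dots\otimes a_n$
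induces an $N$-equivariant isomorphism of complexes
\[
(\Omega D)_U\simeq CC(D\rtimes U:kU)_{\{v\}} .
\]
\end{lemma}

\begin{proof}
Moving all group elements to the left identifies
$(D\rtimes U)^{\otimes_{kU}(n+1)}$ with $kU\otimes C_nD$. Dividing by
commutators means taking coinvariants under conjugation by $U$, which acts on
$C_nD$ only. The identification respects $e_i$ for $i<n$, and it respects $t$
because $a_nv=v\cdot v^{-1}(a_n)$.
\end{proof}

\begin{lemma}\label{trace}
The formula
\[
\tr_v\bigl(a_0\la{x_0}\otimes\dots\otimes a_n\la{x_n}\bigr)
=x_{-1}^{-1}a_0x_0\otimes x_0^{-1}a_1x_1\otimes\dots\otimes x_{n-1}^{-1}a_nx_n,
\]
where $x_{-1}=v^{-1}x_n$, defines an isomorphism of complexes
\[
(\Omega A\la G)_Z\simeq CC(A\rtimes G)_{[v]} .
\]
\end{lemma}

\begin{proof}
The expression $x^{-1}ay$ is unchanged when $g\in G$ is applied to $x$, $a$ and
$y$ simultaneously. Hence $\tr_{gvg^{-1}}\circ\,g=\tr_v$, and $\tr_v$ is
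$Z$-invariant. The same remark, for $g=v^{-1}$ and the factor
$x_{n-1}^{-1}a_nx_n$, shows that $\tr_v$ carries the twisted $t$ to the
untwisted one. It visibly commutes with $e_i$ for $i<n$, so it is a chain map.

Put $g_i=x_{i-1}^{-1}x_i$. Then $\tr_v$ maps
$A\la{x_0}\otimes\dots\otimes A\la{x_n}$ bijectively onto
$Ag_0\otimes\dots\otimes Ag_n$, and $g_0\cdots g_n=x_n^{-1}vx_n$. Conversely,
given $g_0,\dots,g_n$ with product in $[v]$, this equation determines $x_n$ up
to left multiplication by $Z$, and $x_n$ determines the other $x_i$. So each
such tuple comes from exactly one free $Z$-orbit in $G^{n+1}$.
\end{proof}

\subsection{Hyperhomology}

Let $\Gamma$ be a group, $P$ a resolution of $k$ by projective right
$k\Gamma$-modules, and $C$ a complex of left $k\Gamma$-modules. Grade
$P\otimes_\Gamma C$ by total degree. The \textbf{continuous hyperhomology}
$\hH_*(\Gamma,\widehat C)$ is the homology of its completion, and
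$\hH^*(\Gamma,\widehat C)$ is the cohomology of the continuous dual. This is
\cite[Definition 3.4]{Pu}, with coinvariants formed among complete separated
complexes. The comparison theorem for resolutions shows that the choice of $P$
is irrelevant.

\begin{definition}
A \textbf{$v$-resolution} is a resolution $(Q,d_-)$ of $k$ by right
$kZ$-modules, together with a $kZ$-linear operator $d_+$ of degree $+1$, such
that $d=d_-+d_+$ satisfies $d^2=v^{-1}-1$.
\end{definition}

For such $Q$ and any $Z$-algebra $D$, Lemma \ref{curvature} shows that
$Q\otimes_Z\Omega D$ is a complex under
\[
\delta(q\otimes\omega)=dq\otimes\omega+(-1)^{|q|}q\otimes\partial\omega .
\]
The only example needed for \eqref{general}--\eqref{elliptic} is a projective
resolution $P$ of $k$ over $kN$, with $d_+=0$. In this case Lemma
\ref{relative} gives
\begin{equation}\label{model}
P\otimes_Z\Omega D=P\otimes_N CC(D\rtimes U:kU)_{\{v\}} .
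\end{equation}

\begin{lemma}\label{free}
For every $v$-resolution $Q$, the augmentation of $Q$ and $\tr_v$ define a
reduction $Q\otimes_Z\Omega A\la G\to CC(A\rtimes G)_{[v]}$.
\end{lemma}

\begin{proof}
Since $Z$ acts freely on $G$, we can write $\Omega A\la G=kZ\otimes V$ for a
graded vector space $V$. By Lemma \ref{trace} our map is onto, with kernel
$Q'\otimes V$, where $Q'=\ker(Q\to k)$. Choose a $k$-linear contraction $h'$ of
the exact complex $(Q',d_-)$ and put $h=h'\otimes1_V$. Then
$[d_-\otimes1,h]=1$. The other parts of $\delta$ do not lower the degree in
$Q$, and $h$ raises it. Hence $1-[\delta,h]$ raises it as well.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $Q$ be a $v$-resolution and $f:D\to E$ a surjection of $Z$-algebras whose
kernel $J$ has square zero. Assume that $Q$ is projective over $kZ$, or that
$f$ has a $Z$-equivariant linear section. Then
$Q\otimes_Z\Omega D\to Q\otimes_Z\Omega E$ is a reduction.
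\end{lemma}

\begin{proof}
Let $F^w\subset\Omega D$ be spanned by the tensors with at least $w$ factors in
$J$. It is stable under $Z$ and $\partial$. We have $\Omega D/F^1=\Omega E$
and, compatibly with $Z$ and $\partial$,
\[
F^w/F^{w+1}=\Omega_w(E\oplus J),
\]
where $E\oplus J$ is the split square-zero extension of $E$ by the bimodule
$J$. Under either assumption, $Q\otimes_Z-$ preserves the exact sequences
$0\to F^{w+1}\to F^w\to F^w/F^{w+1}\to0$. The kernel $K=K^1$ of our map is
therefore filtered by the subcomplexes $K^w=Q\otimes_ZF^w$, with
\[
K^w/K^{w+1}=Q\otimes_Z\Omega_w(E\oplus J).
\]
By Lemma \ref{derivative}, the operator
$q\otimes\omega\mapsto(-1)^{|q|}q\otimes h_w\omega$ contracts this quotient for
$w\ge1$.

A tensor with $m+1$ factors has degree at least $m$, so
$K^{m+1}\subset K_{\ge m}$. In particular the filtration is finite in each
degree. Choose graded vector space complements to identify $K$ with
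$\bigoplus_{w\ge1}K^w/K^{w+1}$, and let $h$ be the sum of the contractions.
Then $\varphi=1-[\delta,h]$ maps $K^w$ into $K^{w+1}$, whence
$\varphi^m(K)\subset K^{m+1}\subset K_{\ge m}$.
\end{proof}

If $Q$ is projective over $kZ$, the last two lemmas provide natural reductions
\begin{equation}\label{roof}
CC(A\rtimes G)_{[v]}\longleftarrow Q\otimes_Z\Omega A\la G
\longrightarrow Q\otimes_Z\Omega A .
\end{equation}

\section{Periodic cyclic homology of crossed products}

In this section $G$ is any group and $A$ any $G$-algebra. By Lemma
\ref{series}, each isomorphism below comes from continuous chain homotopy
equivalences. All statements therefore hold in cohomology too.

\begin{theorem}[{\cite[Theorem 4.1]{Pu}}]
For every $v\in G$ one has, naturally in $A$,
\[
HP_*(A\rtimes G)_{[v]}\simeq
\hH_*\bigl(N_v,\hCC(A\la{Z_v}\rtimes U:kU)_{\{v\}}\bigr).
\]
\end{theorem}

\begin{proof}
Let $P$ be a projective resolution of $k$ over $kN$ and consider the natural
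maps
\[
P\otimes_Z\Omega A\la Z\longrightarrow P\otimes_Z\Omega A\la G
\longrightarrow CC(A\rtimes G)_{[v]} .
\]
The second is a reduction by Lemma \ref{free}. A choice of coset
representatives gives a $Z$-equivariant retraction $G\to Z$. The induced map
$A\la G\to A\la Z$ is split equivariantly by the inclusion, so by Lemma
\ref{nilpotent} the first arrow is a section of a reduction. Both arrows thus
become homotopy equivalences after completion. Now apply \eqref{model}.
\end{proof}

\subsection{The homogeneous part}

\begin{theorem}[{\cite[Theorem 4.2]{Pu}}]
Naturally in $A$,
\[
HP_*(A\rtimes G)_{[e]}\simeq\hH_*\bigl(G,\hCC(A)\bigr).
\]
\end{theorem}

\begin{proof}
Use \eqref{roof} with $v=e$ and a projective resolution $Q$ of $k$ over $kG$.
\end{proof}

\begin{remark}
Suppose that $Q$ can be chosen free of finite total rank. Then the completion
of $Q\otimes_GCC(A)$ is $Q\otimes_G\hCC(A)$. Writing $\mathcal L$ for the
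complex of continuous linear maps, we have for every $Y=\hCC(D)$
\begin{align*}
\mathcal L\bigl(Q\otimes_G\hCC(A),Y\bigr)
 &=\operatorname{Hom}_G\bigl(Q,\mathcal L(\hCC(A),Y)\bigr),\\
\mathcal L\bigl(Y,Q\otimes_G\hCC(A)\bigr)
 &=Q\otimes_G\mathcal L\bigl(Y,\hCC(A)\bigr).
\end{align*}
In homology these are the bivariant formulas \cite[Theorems 4.3, 4.4]{Pu}.
\end{remark}

\subsection{The elliptic part}

\begin{theorem}[{\cite[Theorem 4.5]{Pu}}]
If $v$ has finite order, then for $\Gamma=N_v$ as well as for $\Gamma=Z_v$,
\[
HP_*(A\rtimes G)_{[v]}\simeq
\hH_*\bigl(\Gamma,\hCC(A\rtimes U:kU)_{\{v\}}\bigr).
\]
Moreover \eqref{elliptic} holds, where $\widehat\bigoplus$ is the completion of
the direct sum with respect to the degree. These isomorphisms are natural in
$A$.
\end{theorem}

\begin{proof}
Averaging over $U$ makes $kN$ a direct summand of $kZ$. A projective resolution
over $kN$ is therefore also one over $kZ$, and the first claim follows from
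\eqref{roof} and \eqref{model}.

For the second, put
$C_{\mathrm{ell}}(D)=\bigoplus_{1<|v|<\infty}CC(D\rtimes v^\ZZ:kv^\ZZ)_{\{v\}}$
for any $G$-algebra $D$. An element $g\in G$ carries the summand of $v$ to that
of $gvg^{-1}$. Let $P$ be a projective resolution of $k$ over $kG$. Since
$\tr_{gvg^{-1}}\circ\,g=\tr_v$, there are natural chain maps
\begin{equation}\label{sum}
CC(A\rtimes G)_{\mathrm{ell}}\longleftarrow
P\otimes_GC_{\mathrm{ell}}(A\la G)\longrightarrow
P\otimes_GC_{\mathrm{ell}}(A).
\end{equation}
Choosing one $v$ in each class, we find by Lemma \ref{relative}
\[
P\otimes_GC_{\mathrm{ell}}(D)=\bigoplus_{[v]}P\otimes_{Z_v}(\Omega D)_U
=\bigoplus_{[v]}P_U\otimes_{Z_v}\Omega D .
\]
As $U$ is finite, $P_U$ is a projective resolution of $k$ over $kN_v$. So the
arrows \eqref{sum} are direct sums of the reductions \eqref{roof}, and hence
are reductions.
\end{proof}

This completes the proof of \eqref{general}--\eqref{elliptic}.

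\subsection{The inhomogeneous part}

Let $v$ have infinite order. To apply \eqref{roof} it suffices to write down a
projective $v$-resolution, which we do by Eisenbud's method of lifting a
differential \cite{Ei}. The element $\kappa=v^{-1}-1$ of $kZ$ is central, is
not a zero divisor, and has quotient $kZ/(\kappa)=kN$. Choose a set theoretic
section $\sigma:N\to Z$ and write $\sigma(g)\sigma(g')=v^{c(g,g')}\sigma(gg')$.
The cocycle $c$ represents the class $\alpha\in H^2(N,\ZZ)$ of the extension
$Z\to N$.

Let $L_p$ be the free right $kZ$-module on the symbols $[g_1|\dots|g_p]$ with
$g_i\in N$, and put
\begin{align*}
\beta[g_1|\dots|g_p]={}&[g_2|\dots|g_p]
 +\sum_{0<i<p}(-1)^i[g_1|\dots|g_ig_{i+1}|\dots|g_p]\\
 &+(-1)^p[g_1|\dots|g_{p-1}]\,\sigma(g_p).
\end{align*}
Then $P=L/\kappa L$ is the bar resolution of $N$. In $\beta^2$ all terms but
two cancel as usual, leaving
\[
\beta^2[g_1|\dots|g_p]=[g_1|\dots|g_{p-2}]\,\sigma(g_{p-1}g_p)
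\bigl(1-v^{c(g_{p-1},g_p)}\bigr).
\]
Hence $\beta^2=\kappa s$ for a unique $kZ$-linear $s$, which commutes with
$\beta$. Since $(1-v^m)/\kappa\equiv m$ modulo $\kappa$, the operator $s$
induces the cap product with $c$ on $P$. Define
\[
Q_p=L_p\oplus L_{p-1},\qquad
d_-=\begin{pmatrix}\beta&\kappa\\-s&-\beta\end{pmatrix},\qquad
d_+=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Then $d_-^2=0$ and $(d_-+d_+)^2=\kappa$. The surjective chain map
$(Q,d_-)\to P$, $(x,y)\mapsto x\bmod\kappa$, has exact kernel, because a cycle
$(\kappa x,y)$ satisfies $y=-\beta x$ and so equals $d_-(0,x)$. Thus $Q$ is a
free $v$-resolution.

\begin{theorem}
Let $v$ have infinite order. Then $HP_*(A\rtimes G)_{[v]}$ is the homology of
the completion of $Q\otimes_Z\Omega A$. If $v$ acts trivially on $A$, this
complex is the cone of $1-\cap c$ on the completion of $P\otimes_NCC(A)$, and
there is a natural periodic exact sequence
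\begin{multline*}
\cdots\longrightarrow HP_*(A\rtimes G)_{[v]}\longrightarrow
\hH_*\bigl(N_v,\hCC(A)\bigr)\\
\xrightarrow{\ 1-\cap\alpha\ }\hH_*\bigl(N_v,\hCC(A)\bigr)
\longrightarrow HP_{*-1}(A\rtimes G)_{[v]}\longrightarrow\cdots
\end{multline*}
\end{theorem}

\begin{proof}
The first claim is \eqref{roof}. If $v$ acts trivially, then $\kappa$
annihilates $\Omega A=CC(A)$. So $Q\otimes_Z\Omega A$ consists of two copies of
$(P\otimes_NCC(A),\delta)$, with differential
$\left(\begin{smallmatrix}\delta&0\\1-\cap c&-\delta\end{smallmatrix}\right)$.
\end{proof}

\begin{remark}
For unital $A$, models of this kind appear in \cite{Po}. The cone and the exact
sequence are (4.44) and (4.45) of \cite{Pu}, where Theorem 4.8 restates them as
a derived inverse limit along $\cap\alpha$. We keep the cone, because that limit
cannot be taken literally over the tower of $\ZZ/2$-graded groups. Indeed, by
\cite{KT} there is a group $N$ with the integral homology and cohomology ring
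of $\mathbb{CP}^\infty$. Let $G$ be its central extension by $v^\ZZ$ whose
class $\alpha$ generates $H^2(N,\ZZ)$, and let $A=k$. The hyperhomology is then
$\prod_{n\ge0}k$, in even degree, and $\cap\alpha$ is the shift. The exact
sequence gives $HP_0(kG)_{[v]}=k$, whereas the inverse limit along the shift
has infinite dimension.
\end{remark}

\end{document}
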